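# A short proof of the Lubicz–Robert isogeny theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubicz and Robert extended Vélu's formulas to abelian varieties in theta coordinates. From a basis of a maximal isotropic subgroup $K\subset B[\ell]$ they compute a theta null point of $B/K$, and the image of any point, in compressed form, with $O(\log\ell)$ differential additions. We give a short proof that builds the theta structure of $B/K$ directly from the output of the algorithm. One argument covers odd and even $\ell$, prime to the level or not.

## 1. Previous work and what is new

The main result of Lubicz and Robert [LR12] has three parts: the theta null point of the quotient, the image of a point, and point compression (§6.1, §5.2 and §5.1 of the first arXiv version). Their proof establishes generalized Riemann relations and checks in coordinates that these respect theta groups and isogenies.

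The delicate point is that the algorithm extracts $g(g+1)/2$ roots, and *every* choice must give a valid theta null point. They show this by starting from a compatible theta structure on $B/K$ and applying the classification of its compatible automorphisms due to Faugère, Lubicz and Robert [FLR11].

The algorithms of [CR15] and [LR22] build on this theory. Robert [Rob24] made the underlying arithmetic coordinate-free by identifying it with Breen's cubical structure [Bre83]. The most complete treatment I know is by Dequay and Lubicz [DL25]. They handle all $\ell$, identify the sign condition needed for even $\ell$, and classify the compatible structures through automorphisms of the Heisenberg group.

**What is new here is the proof.** I take the coordinate-free view of differential addition from Breen and Robert, and the notion of symmetric element from Mumford [Mum66]. The new step, in §4, is to read the output of the algorithm as a symmetric matrix $(R_{ij})$ of affine points:

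- column $j$ selects one element $u_j$ of the theta group of $B/K$;
- the symmetry of the matrix forces the $u_j$ to commute;
- the diagonal forces them to be symmetric.

These elements give the theta structure. The proof needs no initial theta structure on $B/K$, no classification of automorphisms, and no manipulation of Riemann relations. It rests on the Weil pairing and on the fact that regular functions on an abelian variety are constant.

The proof occupies §§3–5. Section 6 checks that our differential addition is the explicit operation used in [LR12].

## 2. Statement

Let $n\ge2$ be even and let $\ell\ge2$. As in [LR12], isogenies are separable: we work over an algebraically closed field $k$ of characteristic not dividing $\ell n$. Put $Z_r=(\mathbb Z/r)^g$, with standard basis $e_1,\dots,e_g$. Juxtaposition of maps denotes composition.

### Cones and markings

Let $B$ be a principally polarized abelian variety of dimension $g$. Let $L$ be a totally symmetric line bundle inducing $n$ times the polarization. The *cone* $\tilde B$ is $L^{-1}$ minus its zero section. It is a $\mathbb G_m$-torsor over $B$, with projection $x\mapsto\bar x$.

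A map $F$ has *weight* $w$ if $F(\lambda x)=\lambda^wF(x)$. Sections of $L$ are the functions of weight 1 on $\tilde B$. Fix $o\in\tilde B$ above $0$. Let $\iota$ be the involution of weight 1 that covers $-1$ and fixes $o$.

The *theta group* $G(L)$ consists of the automorphisms of $\tilde B$ of weight 1 that cover a translation. Two elements covering the same translation differ by a scalar. An element $h$ is *symmetric* if $\iota h\iota=h^{-1}$. The scalar $\iota h\iota h$ is multiplied by $\lambda^2$ when $h$ is multiplied by $\lambda$. So every element has exactly two symmetric multiples, and they differ by a sign. Products of commuting symmetric elements are symmetric.

A *marking of level $n$* is a symmetric theta structure together with its canonical basis [Mum66]. Concretely, it is a basis $(\theta_c)_{c\in Z_n}$ of $H^0(L)$ and two homomorphisms $b\mapsto\sigma^b$ and $\chi\mapsto\delta^\chi$, from $Z_n$ and its character group to $G(L)$, with symmetric values and with
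$$\theta_c\sigma^b=\theta_{c+b},\qquad \theta_c\delta^\chi=\chi(c)\theta_c,\qquad \theta_c\iota=\theta_{-c}.$$
Its *theta null point* is $(\theta_c(o))_c$. We fix a marking of $(B,L)$.

### Differential addition

On $B\times B$, with coordinates $(P,Q)$, the seesaw principle gives
$$(P+Q)^*L\otimes(P-Q)^*L\cong P^*L^2\otimes Q^*L^2$$
[Mum66, §3]. Equivalently, there is a morphism $D(x,t,w)\in\tilde B$, defined when $\bar w=\bar x-\bar t$, that lies above $\bar x+\bar t$ and has weights $(2,2,-1)$. We normalize it by $D(o,o,o)=o$. This is *differential addition*, called an "addition chain" in [LR12].

For $\bar v=\bar y+\bar t$, define $\Lambda_r=\Lambda_r(y,v;t)$ by
$$\Lambda_0=y,\qquad\Lambda_1=v,\qquad\Lambda_{r+1}=D(\Lambda_r,t,\Lambda_{r-1}).$$
Put $[r]t=\Lambda_r(o,t;t)$. By induction, $\Lambda_r$ lies above $\bar y+r\bar t$, and
$$\Lambda_r\text{ has weights }(1-r,\ r,\ r^2-r),\qquad [r]\text{ has weight }r^2.\tag{1}$$

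### The kernel

We treat the two settings of [LR12] together:

- the *coprime case*, where $\gcd(\ell,n)=1$ and we put $d=n$;
- the *general case*, where $\ell$ is arbitrary and we put $d=1$.

For $a\in\mathbb Z^g$ put $\gamma^a=\sigma^{da}$, and put $\gamma_i=\gamma^{e_i}$. Write $W_r$ for the Weil pairing on $r$-torsion. The input consists of points $T_1,\dots,T_g\in B[\ell n]$ satisfying two conditions.

**(H1)** The points $nT_i$ form a basis of a subgroup $K\cong Z_\ell$, we have $W_{\ell n}(T_i,T_j)=1$ for all $i,j$, and $\gamma_i$ covers translation by $\ell T_i$.

**(H2)** If $\ell$ is even, $\gamma_i\iota$ fixes the points above $(\ell/2)T_i$.

In the coprime case every $\gamma^a$ is the identity, and the hypotheses say only that the $T_i$ form a basis of a maximal isotropic subgroup $K\cong Z_\ell$ of $B[\ell]$.

Condition (H2) is the sign condition of [DL25], and it can always be arranged. Indeed, the involution $\gamma_i\iota$ acts on that fibre by a sign. Multiplying each $\theta_b$ and $\sigma^b$ by $(-1)^{b_i}$ reverses this sign and leaves the others unchanged.

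### The quotient

Let $f:B\to A=B/K$ be the quotient map. Define $\pi:A\to B$ by $\pi f=\ell$, so that also $f\pi=\ell$. Put $M=\pi^*L$. Its cone is $\tilde A=A\times_B\tilde B$, with base point $o=(0,o)$ and involution $\iota(p,y)=(-p,\iota y)$. We also write $\pi$ for the projection $\tilde A\to\tilde B$.

If $\gamma\in G(L)$ covers translation by $\pi(q)$, it has a *lift* $(q,\gamma)\in G(M)$, given by $(p,y)\mapsto(p+q,\gamma y)$. Lifts multiply componentwise, and lifts of symmetric elements are symmetric. We identify $\kappa\in N:=\ker(\pi:A\to B)$ with $(\kappa,1)$, so that $\pi\kappa=\pi$.

A marking $(\vartheta_c,s^c,\eta^\psi)$ of level $\ell n$ on $(A,M)$ is *compatible* if $\vartheta_{\ell b}=\theta_b\pi$, each $s^{\ell b}$ is a lift of $\sigma^b$, and the $\eta^\psi$ are the lifts of the $\delta^\chi$. The *blocks* of $x\in\tilde A$ are then
$$x_a=\pi s^{da}x\in\tilde B\quad(a\in\mathbb Z^g),\qquad\text{so that}\quad\theta_b(x_a)=\vartheta_{da+\ell b}(x).$$
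The blocks with $0\le a_i<\ell$ list all the coordinates of $x$. The blocks with $a=0$, $e_i$, $e_i+e_j$ $(i<j)$ are its *compressed coordinates*. The blocks $o_a$ form the theta null point of $A$.

**Theorem.** *Assume (H1) and (H2). Put $m=\lfloor\ell/2\rfloor+1$.*

**(a) Theta null point.** *Choose $R_i$ above $T_i$, and $R_{ij}$ above $T_i+T_j$ for $i<j$, such that*
$$[m]R_i=\gamma_i\,\iota\,[\ell-m]R_i,\tag{N1}$$
$$\Lambda_\ell(R_j,R_{ij};R_i)=\gamma_iR_j.\tag{N2}$$
*For every such choice there is a compatible marking with $o_{e_i}=R_i$ and $o_{e_i+e_j}=R_{ij}$. Conversely, the blocks of every compatible marking with $\bar o_{e_i}=T_i$ satisfy these equations. For odd $\ell$, one may replace (N2) by the equation used in [LR12]:*
$$[m]R_{ij}=\gamma_i\gamma_j\,\iota\,[\ell-m]R_{ij}.\tag{N2′}$$

**(b) Image of a point.** *Fix any compatible marking. For $y\in\tilde B$, let $\tilde f(y)=(f(\bar y),[\ell]y)\in\tilde A$, a point above $f(\bar y)$. Take any $v$ above $\bar y+\bar o_a$, and define $\nu\in k^*$ by $\gamma^ay=\nu\,\Lambda_\ell(y,v;o_a)$. Then*
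$$\tilde f(y)_a=\nu\,\Lambda_\ell(o_a,v;y).$$

**(c) Decompression.** *For any compatible marking, all coordinates of $o$ and of $x\in\tilde A$ follow from their compressed coordinates by $O(\ell^g)$ differential additions. For even $\ell$, one first obtains the blocks with $a\in\{0,1\}^g$ by $O(2^g)$ three-way additions (defined in §5).*

**(d) Cost.** *The compressed coordinates of $o$ cost $g(g+1)/2$ root extractions, $O(g^2)$ additions in $B$, and $O(g^2\log\ell)$ differential additions. The roots are $\ell$-th roots, except that (N1) needs a $2\ell$-th root when $\ell$ is even. The compressed coordinates of $\tilde f(y)$ have the same cost, without the root extractions.*

## 3. Three lemmas

We use the following principle.

> **Rigidity.** Let $E$ be a $\mathbb G_m^r$-torsor over an abelian variety $X$. Two morphisms $E\to\tilde B$ that cover the same map $X\to B$, have the same weights, and agree at one point are equal.

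Indeed, their ratio has weight zero. It is therefore a regular function on $X$, hence constant.

Comparing weights by (1) and setting all arguments equal to $o$, we get
$$D(o,t,\iota t)=t=D(t,o,t),\tag{2}$$
$$\Lambda_{r+r'}=D(\Lambda_r,[r']t,\Lambda_{r-r'})\qquad(r\ge r'\ge0).\tag{3}$$

For $h\in G(M)$, write $\langle h\rangle=\pi ho\in\tilde B$.

**Lemma 1.** *Let $h\in G(M)$ be symmetric, let $x\in\tilde A$, and let $r\geq0$. Then*
$$\pi hx=D(\pi x,\langle h\rangle,\pi h^{-1}x),\tag{4}$$
$$\pi h^rx=\Lambda_r(\pi x,\pi hx;\langle h\rangle),\qquad\text{in particular}\quad\langle h^r\rangle=[r]\langle h\rangle.\tag{5}$$

*Proof.* Both sides of (4) have weight 1 in $x$ and cover the same map. They agree at $x=o$ by (2), because $h^{-1}o=\iota ho$. Rigidity gives (4), and (5) follows by induction. ∎

**Lemma 2.** *Let $h\in G(M)$ and $\gamma\in G(L)$ be symmetric, covering translations by $p$ and $\ell\pi(p)$. Then $h^\ell=\varepsilon\cdot(\ell p,\gamma)$ for a sign $\varepsilon$, and*
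$$[r]\langle h\rangle=\varepsilon\,\gamma\,\iota\,[\ell-r]\langle h\rangle\qquad(0\le r\le\ell).\tag{6}$$

*Proof.* The elements $h^\ell$ and $(\ell p,\gamma)$ are symmetric and cover the same translation, so they differ by a sign. Evaluate $\pi h^\ell=\varepsilon\gamma\pi$ at $h^{r-\ell}o=\iota h^{\ell-r}o$ and use (5). ∎

We need three standard facts about pairings [Mum70, §§20, 23].

1. For $T\in B[\ell n]$ and $Q\in B[\ell]$ we have $W_{\ell n}(T,Q)=W_\ell(nT,Q)$. In particular, (H1) makes $K$ maximal isotropic in $B[\ell]$.
2. The quotient $A$ by such a subgroup has a principal polarization for which $\pi$ is dual to $f$. Thus $W_{\ell n}(p,f(Q))=W_{\ell n}(\pi(p),Q)$ on $\ell n$-torsion points, and $M$ induces $\ell n$ times this polarization.
3. Consequently $G(M)$ covers exactly the translations by $A[\ell n]$. Elements $h,h'$ above $p,p'$ satisfy $hh'=W_{\ell n}(p,p')\,h'h$, with the appropriate sign convention for $W$.

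**Lemma 3.** *Choose $p_i\in A$ with $\pi(p_i)=T_i$. Then $p_i\in A[\ell n]$ and $W_{\ell n}(p_i,p_j)\in\mu_\ell$. Moreover, the map*
$$N\to\mu_\ell^g,\qquad\kappa\mapsto\big(W_{\ell n}(p_i,\kappa)\big)_i$$
*is bijective.*

*Proof.* We have $\ell p_i=f(T_i)$. Hence $\ell np_i=0$, and $W_{\ell n}(p_i,p_j)^\ell=W_{\ell n}(T_i,T_j)=1$.

Every $\kappa\in N$ is $f(Q)$ for some $Q\in B[\ell]$, and $W_{\ell n}(p_i,\kappa)=W_\ell(nT_i,Q)$. If all these values are 1, then $Q\in K^\perp=K$, so $\kappa=0$. Both groups have order $\ell^g$. ∎

## 4. Proof of (a)

Extend the data to a symmetric matrix by putting $R_{ji}=R_{ij}$ and $R_{ii}=[2]R_i$.

**Step 1: match the data up to roots of unity.** Choose symmetric elements $h_i\in G(M)$ above the $p_i$. They need not commute.

We may assume that the sign $\varepsilon$ of Lemma 2 for $(h_i,\gamma_i)$ is 1. For odd $\ell$, replace $h_i$ by $-h_i$ if necessary. For even $\ell$, it follows from (H2) and (6) with $r=\ell/2$.

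Define scalars $\zeta_i$ and $\omega_{ij}$, for all $i,j$, by
$$R_i=\zeta_i\langle h_i\rangle,\qquad R_{ij}=\zeta_i\zeta_j\,\omega_{ij}\langle h_ih_j\rangle.$$
By (6), the point $\langle h_i\rangle$ also satisfies (N1). So $\zeta_i^{m^2-(\ell-m)^2}=1$. The exponent is $\ell$ for odd $\ell$ and $2\ell$ for even $\ell$. In both cases $\zeta_i^{2\ell}=\zeta_i^{\ell^2}=1$.

We claim that every $\omega_{ij}$ lies in $\mu_\ell$.

- For $i=j$, we have $R_{ii}=\zeta_i^4\langle h_i^2\rangle$ by (1) and (5). So $\omega_{ii}=\zeta_i^2\in\mu_\ell$.
- For $i<j$, (5) gives $\Lambda_\ell(\langle h_j\rangle,\langle h_ih_j\rangle;\langle h_i\rangle)=\langle h_i^\ell h_j\rangle=\gamma_i\langle h_j\rangle$. Comparing with (N2) by means of (1) gives $\zeta_i^{\ell^2}\omega_{ij}^\ell=1$.
- For $i>j$, we have $\omega_{ij}=W_{\ell n}(p_j,p_i)\,\omega_{ji}$, which lies in $\mu_\ell$ by Lemma 3.

**Step 2: match it exactly, one column at a time.** For each $j$, Lemma 3 gives $\kappa_j\in N$ with $h_i\kappa_j=\omega_{ij}\kappa_jh_i$ for all $i$. Put
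$$u_j=\zeta_j\kappa_jh_j.$$
Since $\pi\kappa=\pi$ for $\kappa\in N$, we obtain, for all $i,j$,
$$\langle u_j\rangle=R_j,\qquad\langle u_iu_j\rangle=\zeta_i\zeta_j\,\omega_{ij}\langle h_ih_j\rangle=R_{ij}.\tag{7}$$
Three properties follow.

- *The $u_i$ commute.* The elements $u_iu_j$ and $u_ju_i$ differ by a scalar. It is 1 because $R_{ij}=R_{ji}$.
- *Each $u_i$ is symmetric.* Write $u_i=ch$ with $h$ symmetric. By (1) and (5), the equality $\langle u_i^2\rangle=R_{ii}=[2]\langle u_i\rangle$ reads $c^2=c^4$. So $c=\pm1$.
- *We have $u_i^\ell=(f(T_i),\gamma_i)$.* This is Lemma 2, in which (N1) forces $\varepsilon=1$.

**Step 3: write down the marking.** Put $u^a=\prod_iu_i^{a_i}$.

If $d=1$, then $u_i^{\ell n}=1$, and we set $s^a=u^a$.

If $d=n$, then $u_i^\ell=1$, and $\pi:A[n]\to B[n]$ is an isomorphism. Let $\rho^b$ be the lift of $\sigma^b$ above a point of $A[n]$. Then $b\mapsto\rho^b$ is a homomorphism. The commutator of $\rho^b$ and $u_i$ is a scalar of order dividing both $n$ and $\ell$, so it is trivial. We set $s^{na+\ell b}=u^a\rho^b$.

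In both cases $s:Z_{\ell n}\to G(M)$ is a homomorphism with symmetric values, $s^{da}=u^a$, and $s^{\ell b}$ lifts $\sigma^b$. Define nonzero sections of $M$ by
$$\vartheta_c=\theta_0\,\pi\,s^c.$$
They satisfy $\vartheta_cs^{c'}=\vartheta_{c+c'}$, $\vartheta_c\iota=\vartheta_{-c}$ and $\vartheta_{\ell b}=\theta_b\pi$.

Let $\Delta$ be the group of all lifts of the $\delta^\chi$. It has order $(\ell n)^g$, and its elements are symmetric and fix $\vartheta_0$. For $\eta\in\Delta$, define a character $\psi_\eta$ of $Z_{\ell n}$ by $s^c\eta=\psi_\eta(c)\,\eta s^c$. Then $\vartheta_c\eta=\psi_\eta(c)\vartheta_c$.

Suppose $\psi_\eta=1$. Then $\eta$ fixes every $\theta_b\pi$, so $\eta\in N$. It also commutes with every $u_i$, hence with every $h_i$, so $\eta=1$ by Lemma 3. By counting, $\eta\mapsto\psi_\eta$ is an isomorphism from $\Delta$ to the character group of $Z_{\ell n}$.

The $\vartheta_c$ are thus eigenvectors for distinct characters of $\Delta$. They form a basis, because $h^0(M)=(\ell n)^g$. We have constructed a compatible marking, and by (7) it has $o_{e_i}=R_i$ and $o_{e_i+e_j}=R_{ij}$.

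**The converse, and (N2′).** Given a compatible marking, put $u_i=s^{de_i}$. Lemma 2 applies with $\varepsilon=1$ to $u_i$ and to $u_iu_j$, which gives (N1) and (N2′). Equation (5) with $h=u_i$, $x=u_jo$ and $r=\ell$ gives (N2).

In particular, once the $R_i$ satisfy (N1), every solution of (N2) satisfies (N2′). For odd $\ell$, each of these two equations has exactly $\ell$ solutions $R_{ij}$ by (1), so they are equivalent. ∎

*Remark.* Suppose $\ell$ is even. Then (6) with $r=\ell/2$ shows that (H2) is necessary. Also, (N2′) then has $2\ell$ solutions, and only the $\ell$ that satisfy (N2) come from compatible markings with the given $R_i$. The brief discussion of even $\ell$ in the first version of [LR12] needs these two adjustments.

## 5. Proofs of (b), (c) and (d)

**Proof of (b).** Let $h=s^{da}$, so that $\langle h\rangle=o_a$ and $\pi h^\ell=\gamma^a\pi$. For all $x\in\tilde A$,
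$$\pi h\tilde f(\pi x)=\Lambda_\ell(o_a,\pi hx;\pi x).\tag{8}$$
This holds by rigidity: both sides have weight $\ell^2$, lie above $\bar o_a+\ell\pi(\bar x)$, and equal $o_a$ at $x=o$ by (2).

Choose $x$ with $\pi x=y$, and write $\pi hx=\lambda v$. By (5) and (1), $\gamma^ay=\lambda^\ell\Lambda_\ell(y,v;o_a)$, so $\nu=\lambda^\ell$. By (8) and (1), $\tilde f(y)_a=\lambda^\ell\Lambda_\ell(o_a,v;y)$. ∎

Applying (b) to the generic point of $B$ gives equations for $f$.

**Proof of (c).** Since $x_{a+\ell b}=\gamma^bx_a$ and $\gamma^b$ permutes coordinates, we need only one block in each class modulo $\ell$. Equation (4) gives
$$x_{a+b}=D(x_a,o_b,x_{a-b}).\tag{9}$$

Let $V_r\subset Z_\ell$ be spanned by $e_1,\dots,e_r$, and suppose the blocks of $o$ are known on $V_r$. For $a,c\in V_r$, (9) computes $x_{2a-c}$ from $x_a$ and $x_c$. Taking $a=0$ and then $a=e_i$, we can translate any known index by $2e_i$, for $i\le r$. So all blocks of $x$ on $V_r$ follow from those at $0,e_1,\dots,e_r$ if $\ell$ is odd, and from those on $\{0,1\}^r$ if $\ell$ is even.

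Apply this first to the point $s^{de_{r+1}}o$, whose blocks are $o_{a+e_{r+1}}$. We obtain the blocks of $o$ on $V_r+e_{r+1}$. Then (9) with $b=e_{r+1}$ gives them on $V_{r+1}$. By induction we get all blocks of $o$, and the case $r=g$ gives all blocks of $x$. Each addition produces a new block, so $O(\ell^g)$ additions suffice.

For even $\ell$ it remains to find the blocks on $\{0,1\}^g$. The theorem of the cube [Mum70, §6] gives the *three-way addition* $C(y,y',y'';t',t'',t)$; see [LR15] for it in coordinates. It is defined when
$$\bar y'=\bar y+\bar t',\qquad\bar y''=\bar y+\bar t'',\qquad\bar t=\bar t'+\bar t''.$$
It lies above $\bar y+\bar t$, has weights $(-1,1,1;-1,-1,1)$, and sends $(o,\dots,o)$ to $o$. Rigidity gives $C(o,t',t'';t',t'',t)=t$. Rigidity in the variable $s^{da}x$ then gives
$$x_{a+e_i+e_j}=C(x_a,x_{a+e_i},x_{a+e_j};o_{e_i},o_{e_j},o_{e_i+e_j}).$$
This yields the required blocks by induction on the number of nonzero entries of the index. ∎

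**Proof of (d).** By (3), four differential additions take $(\Lambda_r,\Lambda_{r+1},[r]t,[r+1]t)$ to the same quadruple for $2r$, or for $2r+1$. So $\Lambda_r$ and $[r]$ cost $O(\log r)$ differential additions.

To solve (N1), and then (N2), take an arbitrary point above $T_i$ or $T_i+T_j$, evaluate both sides, and rescale that point by $\lambda$. By (1), the equation prescribes $\lambda^\ell$, or $\lambda^{2\ell}$ for (N1) with $\ell$ even. There are $g(g+1)/2$ equations.

In (b), each block needs one addition in $B$ and two evaluations of $\Lambda_\ell$. ∎

## 6. Differential addition in coordinates

For completeness, we recover the explicit formula for $D$ from classical results. Embed $Z_2\subset Z_n\subset Z_{2n}$ in the natural way. Mumford's addition formula [Mum66, §3] says that $H^0(L^2)$ has a basis $(\Theta_a)_{a\in Z_{2n}}$ such that, for $v=D(x,t,w)$ and $a\equiv b\pmod{Z_n}$,
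$$\theta_{a+b}(v)\,\theta_{a-b}(w)=\sum_{\tau\in Z_2}\Theta_{a+\tau}(x)\,\Theta_{b+\tau}(t).$$
For a character $\chi$ of $Z_2$, put
$$S^\chi_{a,b}(v,w)=\sum_{\tau\in Z_2}\chi(\tau)\,\theta_{a+b+\tau}(v)\,\theta_{a-b+\tau}(w),\qquad U_a^\chi=\sum_{\tau\in Z_2}\chi(\tau)\,\Theta_{a+\tau}.$$
Then $S^\chi_{a,b}(v,w)=U^\chi_a(x)U^\chi_b(t)$. Taking $t=o$ gives $S^\chi_{a,c}(x,x)=U^\chi_a(x)U^\chi_c(o)$. Hence, for $a,b,c,c'$ congruent modulo $Z_n$,
$$S^\chi_{a,b}(v,w)\,S^\chi_{c,c'}(o,o)=S^\chi_{a,c'}(x,x)\,S^\chi_{b,c}(t,t).\tag{10}$$
These are the relations that define the addition chain of [LR12].

**Level $n\ge4$.** The multiplication map $H^0(L)^{\otimes2}\to H^0(L^2)$ is surjective ([Mum66] for $4\mid n$; [Koi76, Sek] in general). Its image is spanned by the functions $U_c^\chi(o)\,U_a^\chi$ with $c\equiv a$. So for each $a$ and $\chi$, some $c\equiv a$ has $S^\chi_{c,c}(o,o)=U^\chi_c(o)^2\ne0$.

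Thus (10) computes the matrix $(\theta_i(v)\theta_j(w))_{i,j}$ from $x$ and $t$. Any nonzero column gives the sum $\bar x+\bar t$. Dividing that column by $\theta_j(w)$ gives $D(x,t,w)$.

**Level $n=2$.** The theorem and its proof are unchanged. To carry out the operations in coordinates, make the usual assumption that the even theta constants are nonzero: $U_b^\chi(o)\ne0$ whenever $\chi(2b)=1$.

Since $S^\chi_{a,b}(w,v)=\chi(2b)S^\chi_{a,b}(v,w)$, formula (10) gives all the sums $\theta_i(v)\theta_j(w)+\theta_j(v)\theta_i(w)$. That is, it gives the product of the linear forms $\sum\theta_i(v)X_i$ and $\sum\theta_i(w)X_i$. Division yields $D(x,t,w)$, and factorization yields the unordered pair $\bar x\pm\bar t$.

Level 2 coordinates see points only up to sign. As in [LR12], the $O(g^2)$ ordinary additions in (d) are therefore to be read as Kummer additions with consistent signs (the "compatible additions" of [LR16]), and they may involve square roots.
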